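\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\Br}{\mathcal{B}}
\newcommand{\Gv}{\Gamma_{\text{vis.}}}
\newcommand{\Nl}{N_{\text{lim}}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Exact reinterpretation and optimal bounds for searches for long-lived particles from meson decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Limits on long-lived particles (LLPs) from meson decays are often carried from one model to another by rescaling production and decay rates.
This shortcut assumes similar kinematics and very long lifetimes, and it comes with no error bound.
In this work, we remove both assumptions, still without using the meson spectrum or the detector geometry.
We prove that, at every lifetime, the geometric acceptance of any experiment, as a function of the LLP boost in the meson rest frame, is given by the Abel transform of a non-negative density.
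This yields the best possible upper and lower bounds on the ratio of the signals of any two models with the same lifetime.
At equal masses, the usual rescaling can be wrong by an arbitrarily large factor.
If rest-frame boosts are matched instead, a mass scan of the minimal heavy neutral lepton (HNL) scenario fixes the signal of any other model exactly, through a finite sum.
A published contour alone gives guaranteed exclusions, which reach into the short-lifetime regime and below the published mass range.
For efficiencies that grow with the boost, the bounds lose at most a factor of two.
As examples, we treat HNLs in effective field theory and axion-like particles.}

\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

Light particles with feeble couplings are among the main targets of present searches for new physics.
They tend to be long-lived particles (LLPs)~\cite{Alimena}, and at the GeV scale they can be made in large numbers in meson decays.
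Heavy neutral leptons (HNLs) and axion-like particles (ALPs) are the standard examples.
An experiment usually reports its result for one or two benchmarks, so most models are tested only by reinterpretation.

One way to reinterpret a search is to compute the signal anew.
Several public codes~\cite{FORESEE,ALPINIST,SensCalc,DDC} do this from the meson spectra and a description of the detector.
Another way relies on the experiments publishing limits in terms of mass, lifetime and branching ratio~\cite{Batell}, or efficiencies for each process~\cite{Tastet}.

The least demanding way is to rescale an existing limit.
Beltr\'an, Cottin, Hirsch, Titov and Wang~\cite{Beltran} translated bounds on the minimal HNL scenario into bounds on effective operators and ALPs, using only production and decay rates.
Similar rescalings were applied in Refs.~\cite{Portals,Dreiner,Kaons}.
An earlier instance is Ref.~\cite{Arguelles}, which also noted that heavier HNLs are more collimated with their parents.
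For dark photons, Darkcast~\cite{Darkcast} reaches the short-lifetime edge of a contour by modelling the acceptance with one window in proper time, fitted to both edges.

The method of Ref.~\cite{Beltran} rests on two conditions: the two models must have similar kinematics, and the decay length must far exceed the distance to the detector.
Its accuracy has been tested against simulation case by case.
The acceptance does depend on the production channel~\cite{Coloma,Zhong}, however, and we know of no general bound on this dependence.

Here we ask what a limit on one model implies for another when nothing is known about the meson spectrum or the detector geometry.
At a given lifetime the question has a complete answer.
All experiments share one positivity property, Eq.~\eqref{eq:abel}, and they obey no further constraint.
From it we obtain the optimal bounds on the ratio of two signals, Eq.~\eqref{eq:ratio}.
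For the minimal HNL scenario we also give an exact reinterpretation formula, Eq.~\eqref{eq:series}, and an exclusion criterion that needs only the published contour, Eq.~\eqref{eq:master}.
None of these assumes similar kinematics or a long decay length.

Some ingredients are classical.
The two-branch form of a boosted decay distribution is textbook material~\cite{Byckling}.
The isotropy of a decay has been used before to derive statements that hold for any parent spectrum~\cite{Agashe}.
The way we use the integral~\eqref{eq:integral} is known in probability theory from the Dynkin--Lamperti overshoot law~\cite{Bertoin}.
The representation~\eqref{eq:abel} and its consequences for reinterpretation are, to our knowledge, new.

The method is derived in Sec.~\ref{sec:method}.
Sec.~\ref{sec:experiments} explains how it applies to past and future experiments, and Sec.~\ref{sec:models} works out examples.
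Its limitations are discussed in Sec.~\ref{sec:summary}.
All results are analytic.
We have run no simulation, and the numbers we quote are values of closed formulas.

\section{Reinterpretation method}\label{sec:method}

\subsection{Number of signal events}

Consider $N_P$ spin-0 mesons, with an arbitrary distribution $d\mu$ of decay points $\mathbf{x}_0$ and four-velocities $U$, normalized to $N_P$.
Each meson decay gives on average $\Br$ LLPs of mass $m$, total width $\Gamma>0$ and visible width $\Gv$.
We describe an LLP of momentum $p$ and energy $E$ in the meson rest frame by
\begin{equation}
 u=\frac{p}{m}=\sinh\eta\,,\qquad \gamma=\frac{E}{m}=\cosh\eta\,,\qquad \beta=\frac{u}{\gamma}\,.
\end{equation}
The model predicts a normalized spectrum $d\nu(u)$ on $u>0$, summed over channels.
A two-body channel contributes a delta function to it.

An LLP decaying at $\mathbf{x}$ is detected with probability $\epsilon(\mathbf{x})\in[0,1]$.
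We call such an efficiency \emph{geometric}.
It may also depend on the flight direction; a dependence on the boost is treated in Sec.~\ref{sec:past}.

Since the meson has no spin, the LLP is emitted isotropically in the meson rest frame.
The expected number of detected vertices is therefore
\begin{equation}\label{eq:NS}
 N_S=\Br\,\Gv\,H(\Gamma)\,,\qquad H(\Gamma)=\int d\nu(u)\,F(u,\Gamma)\,,
\end{equation}
with
\begin{equation}\label{eq:F}
 F(u,\Gamma)=\int d\mu\,\Big\langle\int_0^\infty dt\;e^{-\Gamma t}\,\epsilon(\mathbf{x}_0+t\,\mathbf{v})\Big\rangle\;\le\;\frac{N_P}{\Gamma}\,.
\end{equation}
Here $t$ is the proper time, $\mathbf{v}$ is the lab-frame momentum divided by $m$, and the brackets average over the emission direction at fixed $u$.

The \emph{response} $F$ belongs to the experiment alone.
The LLP mass enters only through $u$, and neither the LLP spin nor the number of other decay products appears in $F$.
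Several meson species can be merged if their distributions $d\mu$ are proportional, as we assume from now on.
Otherwise each species has its own $F$, and Secs.~\ref{sec:abel} and~\ref{sec:bounds} apply to each separately.

We call the model for which a limit is known the base, and the new model the target.
Target quantities carry a prime.
The method of Ref.~\cite{Beltran} amounts to setting $H'(\Gamma')=H(\Gamma)$ at equal LLP masses.

\subsection{General form of the response}\label{sec:abel}

We now determine how $F$ can depend on $u$.
For later use we let the width vary with $u$, subject to
\begin{equation}\label{eq:path}
 \Gamma(u)\ \text{is continuous and}\ \Gamma(u)/\gamma\ \text{is non-increasing.}
\end{equation}
A constant width satisfies this condition.

Take a meson of rapidity $Y\geq0$ and an LLP direction $\mathbf{n}$ at an angle $\theta$ to the meson momentum.
Define $b\ge0$, $w_0$ and a real number $a$ by
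\begin{equation}
 \sinh b=\sinh Y\sin\theta\,,\qquad w_0=\sinh^2 b\,,\qquad \cosh b\,\sinh a=\sinh Y\cos\theta\,.
\end{equation}
These imply $\cosh b\,\cosh a=\cosh Y$.
If the LLP has lab-frame rapidity $y>0$, the product of its four-velocity $v$ with $U$ is $\cosh b\,\cosh(y-a)$.
Its normalized distribution at fixed $u$ is
\begin{equation}
 \frac{d^3v}{v^0}\,\frac{\delta(U\cdot v-\gamma)}{4\pi u}
 =\frac{\sinh^2y\;dy\,d\Omega}{4\pi u}\;\delta\big(\cosh b\,\cosh(y-a)-\gamma\big)\,,
\end{equation}
where the normalization is read off in the meson rest frame.
For $u^2>w_0$ the delta function has the roots $y_\pm=a\pm s$, with $\cosh s=\gamma/\cosh b$.
The Jacobian at either root is $\cosh b\,\sinh s=\sqrt{u^2-w_0}$, and a root contributes only if it is positive.
We write
\begin{equation}
 \sinh y_\pm=\frac{\gamma}{\cosh b}\,V_\pm\,,\qquad V_\pm=\sinh a\pm\tau\cosh a\,,\qquad
 \tau=\tanh s=\sqrt{1-\frac{\cosh^2b}{\gamma^2}}\,.
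\end{equation}
Trading $t$ for the flight distance $r=t\sinh y$ in Eq.~\eqref{eq:F}, we obtain
\begin{equation}\label{eq:twobranch}
 \beta F=\int d\mu\,d\Omega\,dr\;\frac{\epsilon(\mathbf{x}_0+r\mathbf{n})}{4\pi\cosh b}\;\frac{\Theta(u^2-w_0)}{\sqrt{u^2-w_0}}\;S\,,
 \qquad S=\phi_\lambda(V_+)+\phi_\lambda(V_-)\,,
\end{equation}
where $\Theta$ is the step function and
\begin{equation}
 \phi_\lambda(V)=\Theta(V)\,V e^{-\lambda/V}\,,\qquad \lambda=\frac{\Gamma(u)\,r\cosh b}{\gamma}\,.
\end{equation}

The key fact is that \emph{$S$ never decreases with $u$}, although the slow branch $V_-$ gets slower.
The function $\phi_\lambda$ is convex on the whole real line: it vanishes for $V\le0$, starts from zero with non-negative slope, and has $\phi_\lambda''=\lambda^2V^{-3}e^{-\lambda/V}\geq0$ for $V>0$.
The points $V_\pm$ lie symmetrically about $\sinh a$, so by convexity $S$ is non-decreasing in $\tau$ at fixed $\lambda$.
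It is also non-increasing in $\lambda$ at fixed $\tau$.
When $u$ grows, $\tau$ grows, and by condition~\eqref{eq:path} $\lambda$ does not.
This proves the claim.

Regarding $S$ as a function of $x=u^2>w_0$, we can thus write
\begin{equation}\label{eq:layers}
 S(x)=S(w_0^+)+\int_{w_0<z<x}dS(z)\,,\qquad dS\ge0\,.
\end{equation}
Next we use the elementary integral
\begin{equation}\label{eq:integral}
 \int_A^B\frac{dw}{|w-C|\sqrt{(w-A)(B-w)}}=\frac{\pi}{\sqrt{(A-C)(B-C)}}\,,\qquad C\notin[A,B]\,.
\end{equation}
With $(A,B,C)=(z,x,w_0)$, it gives, for $z>w_0$,
\begin{equation}\label{eq:step}
 \frac{\Theta(x-z)}{\sqrt{x-w_0}}=\Theta(x-z)\int_z^x\frac{dw}{\sqrt{x-w}}\;\frac{1}{\pi(w-w_0)}\sqrt{\frac{z-w_0}{w-z}}\,.
\end{equation}
By Eqs.~\eqref{eq:layers} and~\eqref{eq:step}, $S(x)/\sqrt{x-w_0}$ is a superposition of the functions $\Theta(x-w)/\sqrt{x-w}$ with non-negative weights that do not depend on $x$.
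We insert this into Eq.~\eqref{eq:twobranch} and exchange the integrations, which is allowed because all integrands are non-negative.

The resulting weight in $w$ has a density.
For the second term of Eq.~\eqref{eq:layers} this is explicit in Eq.~\eqref{eq:step}.
The first term sits at $w=w_0=\sinh^2Y\sin^2\theta$, which has a density under $d\Omega$ when $Y>0$.
For $Y=0$ that term is absent, since then $a=0$ and $S(w_0^+)=0$.
We have arrived at our central relation,
\begin{equation}\label{eq:abel}
 \boxed{\;\beta\,F\big(u,\Gamma(u)\big)=\int_0^{u^2}\frac{\rho(w)\,dw}{\sqrt{u^2-w}}\,,\qquad \rho(w)\ge0\,.\;}
\end{equation}
It holds for every meson distribution, every geometric efficiency and every width obeying~\eqref{eq:path}.
The density $\rho$ depends on these three inputs and on nothing else.

\subsection{Optimal bounds on the ratio of two signals}\label{sec:bounds}

Let the width be a constant $\Gamma$.
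Eqs.~\eqref{eq:NS} and~\eqref{eq:abel} give
\begin{equation}\label{eq:kernel}
 H=\int_0^\infty dw\,\rho(w)\,k(w)\,,\qquad
 k(w)=\int_{u^2>w}\frac{d\nu(u)}{\beta\sqrt{u^2-w}}\,.
\end{equation}
The \emph{kernel} $k$ is computed from the rest-frame spectrum alone and is independent of the lifetime.
It is integrable, with $\int k\,dw=2\int\gamma\,d\nu$.

Let $c_-$ be the largest and $c_+$ the smallest constant, possibly infinite, such that $c_-k\le k'\le c_+k$ for almost all $w$.
Since $\rho\ge0$,
\begin{equation}\label{eq:ratio}
 \boxed{\;c_-\,H(\Gamma)\;\le\;H'(\Gamma)\;\le\;c_+\,H(\Gamma)\,.\;}
\end{equation}
The two LLPs may have different masses here.

To show that these constants cannot be improved, we build an experiment with a prescribed density.
Let $u_{\max}=\sinh\eta_{\max}$ bound all spectra under consideration, and let $h\ge0$ be any bounded function on $[0,u_{\max}^2]$, zero elsewhere.
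Take a beam of mesons of rapidity $Y>\eta_{\max}$ that decay at the origin.
As the detector, take the region
\begin{equation}\label{eq:shell}
 L<r<L+\ell_0\,(1+w)\,h(w)\,,\qquad w=\sinh^2Y\sin^2\theta\,,\qquad\theta<\pi/2\,.
\end{equation}
Both roots $y_\pm$ are positive, because $a>0$ and $\cosh a/\cosh s=\cosh Y/\gamma>1$.
Without the exponential factors we would have $S=2\sinh a=2\sinh Y\cos\theta/\cosh b$.
Using $d\Omega=\pi\,dw/(\sinh^2Y\cos\theta)$, Eq.~\eqref{eq:twobranch} would then read
\begin{equation}\label{eq:converse}
 \beta F=\frac{N_P\,\ell_0}{2\sinh Y}\int_0^{u^2}\frac{h(w)\,dw}{\sqrt{u^2-w}}\,.
\end{equation}
The omitted factors lie between $\exp[-\Gamma r_{\max}/\sinh(Y-\eta_{\max})]$ and 1, where $r_{\max}$ bounds $r$ in~\eqref{eq:shell}.
They tend to 1 uniformly as $Y\to\infty$.
Hence, for any $\Gamma$ and $L$, and with $N_P\propto\sinh Y$, there are experiments for which $H$ approaches $\int h\,k\,dw$ for all the spectra at once.

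Suppose now that a combination $\sum_jc_jk_j$ of kernels is negative on a set of positive measure.
Taking $h$ to be the indicator function of that set gives an experiment with $\sum_jc_jH_j<0$.
Together with Eq.~\eqref{eq:kernel}, this proves
\begin{equation}\label{eq:iff}
 \sum_jc_jH_j(\Gamma)\ge0\ \text{ in all experiments}
 \quad\Longleftrightarrow\quad
 \sum_jc_jk_j(w)\ge0\ \text{ for almost all }w\,.
\end{equation}
In particular, $c_\pm$ are optimal at every lifetime.
The same construction shows that the closure of the set of attainable vectors $(H_1,\dots,H_n)$ is a convex cone.
A closed convex cone is fixed by its linear inequalities, so Eq.~\eqref{eq:iff} lists all the constraints.

Eq.~\eqref{eq:ratio} also exposes the weakness of comparing models at equal masses.
The minimal scenario contains the decay $P\to eN$, which has the largest $u$ that the meson $P$ can give to a particle of mass $m$.\footnote{We neglect the electron mass in production kinematics.}
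A target such as $P\to NN$ or $P\to P'a$ has a smaller value $u'$.
Then $k'=0<k$ for $u'^2<w<u^2$, and so $c_-=0$.
Moreover, $k'$ diverges as $w\to u'^2$, so $c_+=\infty$ if $k$ is bounded near that point.
The equal-mass rescaling can therefore err by any factor in either direction, even for one parent meson and arbitrarily long lifetimes.

\subsection{The minimal HNL scenario as the base}\label{sec:base}

The remedy is to compare at equal $u$.
Let $M$ be the mass of the heaviest parent that decays to $eN$.
In this decay $E+p=M$, so every $u>0$ is reached at exactly one HNL mass,
\begin{equation}\label{eq:match}
 m_N(u)=M e^{-\eta}=\frac{M}{\gamma+u}\,.
\end{equation}
We label the base model by $u$ rather than by $m_N$, and denote its $H$ and $k$ by $H_N$ and $k_N$.
Its spectrum consists of a delta function at $u$ with weight $f(u)>0$ and a remainder $d\hat\nu_u$ from the other channels.
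Both follow from known decay rates~\cite{Bondarenko}.
Thus
\begin{equation}\label{eq:volterra}
 H_N(u,\Gamma)=f(u)\,F(u,\Gamma)+\int d\hat\nu_u(\tilde u)\,F(\tilde u,\Gamma)\,.
\end{equation}

The remainder is separated from the delta function by a gap.
If a parent of mass $M_P$ leaves a recoil system of invariant mass at least $M_R$, then $(M_P-E-p)(M_P-E+p)\ge M_R^2$.
Since $0<M_P-E+p<M_P$, it follows that $E+p\le M_P-M_R^2/M_P$.
All other channels therefore have rapidity at most $\eta-\delta$, where
\begin{equation}
 \delta=\min_{\text{other channels}}\ \ln\frac{M\,M_P}{M_P^2-M_R^2}\,.
\end{equation}
We assume $\delta>0$ in the rest of this section.
This holds for $D^\pm$ and $D^0$, with or without $D_s$, and for $B^\pm$ and $B^0$.\footnote{The decay $B_s\to KeN$ violates the condition relative to $B^\pm\to eN$. Eq.~\eqref{eq:iff} does not require it.}

Define $(TF)(u)=f(u)^{-1}\int d\hat\nu_u(\tilde u)F(\tilde u)$, so that Eq.~\eqref{eq:volterra} reads $F=H_N/f-TF$.
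Iterating gives
\begin{equation}\label{eq:iterate}
 F=\sum_{j=0}^{n-1}(-T)^j\,\frac{H_N}{f}+(-T)^nF\,.
\end{equation}
Each term is finite, because $F$ is bounded and $f$ is continuous, positive, and equal to 1 for $\eta\le\delta$.
Each application of $T$ lowers the rapidity by at least $\delta$, so the last term vanishes once $n\delta\ge\eta$.
For any target we obtain
\begin{equation}\label{eq:series}
 \boxed{\;N'_S=\Br'\,\Gv'\int d\nu'(u)\sum_{0\le j<\eta/\delta}\Big[(-T)^j\,\frac{H_N(\cdot,\Gamma')}{f}\Big](u)\,.\;}
\end{equation}
This is an exact reinterpretation.
Its only experimental input is the base signal as a function of the mass, at the width $\Gamma'$.
By monotone convergence it also holds as $\Gamma'\to0$, provided the terms stay finite.
The input is then a single mass scan at small mixing, which is what Ref.~\cite{Beltran} uses for the far detectors.

Since $T$ preserves positivity, the partial sums in Eq.~\eqref{eq:iterate} are alternately upper and lower bounds on $F$.
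If $f\ge f_0>1/2$ over the masses involved, $T$ has norm at most $(1-f_0)/f_0$.
An absolute error on $H_N$ is then amplified by at most $1/(2f_0-1)$.

For small $f$ the sum can involve large cancellations, and Eq.~\eqref{eq:ratio} is the better tool.
We apply it to a two-body target at $u$, whose kernel is $k_u(w)=1/(\beta\sqrt{u^2-w})$.
We have $k_N\ge fk_u$, with equality just below $w=u^2$.
The optimal bounds from the single mass $m_N(u)$ are therefore
\begin{equation}\label{eq:twosided}
 \frac{H_N(u,\Gamma)}{\Lambda(u)}\le F(u,\Gamma)\le\frac{H_N(u,\Gamma)}{f(u)}\,,\qquad
 \Lambda(u)=\esssup_{0<w<u^2}\ \beta\sqrt{u^2-w}\;k_N(w)\,.
\end{equation}

The constant $\Lambda$ is easy to bound.
Let a three-body channel $c$ have weight $f_c$, normalized spectrum $G_c(E)\,p\,dE$ and endpoint momentum $p_c$.
Its kernel is
\begin{equation}
 k_c(w)=m\int_{m\sqrt w}^{p_c}\frac{G_c\,p\,dp}{\sqrt{p^2-m^2w}}\le m\,p_c\max G_c\,.
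\end{equation}
If all remaining channels are of this type, and $p_0$ and $E_0$ refer to the two-body decay, then
\begin{equation}\label{eq:Lambda}
 \Lambda\le f+\frac{p_0^2}{E_0}\sum_cf_c\,p_c\max G_c\,.
\end{equation}
The lower bound on $F$ thus survives when $f\to0$.

A second two-body channel, such as $D^\pm\to eN$ next to $D_s\to eN$, makes $\Lambda$ infinite and must be subtracted first.
If it has weight $f_1$ at $u_1<u$, we compute $\Lambda$ without it.
The upper bound in Eq.~\eqref{eq:twosided}, applied at $u_1$, then gives $\Lambda F(u)\ge H_N(u)-f_1H_N(u_1)/f(u_1)$.

\subsection{Reinterpretation from a published contour}\label{sec:contour}

Often only the exclusion contour is available.
Suppose that at the mass $m_N(u)$ all widths between $\Gamma_1$ and $\Gamma_2$ are excluded, so that $N_S\ge\Nl$ there, with equality at the lower edge $\Gamma_1$.
Let $C_1(u)$ be the value of $\Br\,\Gv$ at that edge, so that $H_N(u,\Gamma_1)=\Nl/C_1$.

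Three facts control the dependence on $\Gamma$.
First, $H_N$ is non-increasing, by Eq.~\eqref{eq:F}.
Second, $\Br$, $\Gv$ and $\Gamma$ are all proportional to $|V_{eN}|^2$, so $\Gamma^2H_N(\Gamma)\ge\Gamma_1^2H_N(\Gamma_1)$ on the excluded interval.
Third, $\ln H_N$ is convex in $\Gamma$, by H\"older's inequality applied to Eq.~\eqref{eq:F}.
Beyond $\Gamma_2$ it therefore lies above the line through its values at $\Gamma_1$ and $\Gamma_2$.
Together these give $H_N(u,\Gamma)\ge D\,\Nl/C_1$, with
\begin{equation}\label{eq:D}
 D(u,\Gamma)=\begin{cases}
 1\,,&\Gamma\le\Gamma_1\,,\\
 (\Gamma_1/\Gamma)^2\,,&\Gamma_1\le\Gamma\le\Gamma_2\,,\\
 (\Gamma_1/\Gamma_2)^{2(\Gamma-\Gamma_1)/(\Gamma_2-\Gamma_1)}\,,&\Gamma\ge\Gamma_2\,.
 \end{cases}
\end{equation}
If the accepted LLPs are known to fly for a proper time of at most $t_{\max}$, Eq.~\eqref{eq:F} also allows $D=e^{-(\Gamma-\Gamma_1)t_{\max}}$ for $\Gamma>\Gamma_1$, and one may use the larger value.

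Combining this with Eqs.~\eqref{eq:NS} and~\eqref{eq:twosided}, we find
\begin{equation}\label{eq:master}
 \boxed{\;\frac{N'_S}{\Nl}\;\ge\;\Br'\,\Gv'\int d\nu'(u)\,\frac{D(u,\Gamma')}{\Lambda(u)\,C_1(u)}\,,\;}
\end{equation}
where the integrand is set to zero wherever the contour does not exist.
For the same event selection, the target is excluded whenever the right-hand side reaches 1.
The formula of Ref.~\cite{Beltran} results from setting $D=\Lambda=1$ and evaluating $C_1$ at the target mass.

The contour usually stops at some smallest mass, that is, at a largest value $u_0$, with Lorentz factor $\gamma_0$.
Eq.~\eqref{eq:abel} lets us go further.
We choose the width $\Gamma\max(1,\gamma/\gamma_0)$, which obeys condition~\eqref{eq:path}.
For $w<u_0^2<u^2$, Eq.~\eqref{eq:integral} gives
\begin{equation}
 \frac1\pi\int_w^{u_0^2}\frac{dz}{u^2-z}\sqrt{\frac{u^2-u_0^2}{u_0^2-z}}\;\frac{1}{\sqrt{z-w}}=\frac{1}{\sqrt{u^2-w}}\,.
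\end{equation}
We multiply by $\rho(w)$ and integrate over $w<u_0^2$.
By Eq.~\eqref{eq:abel}, the left-hand side becomes an integral of the response at $\sqrt z\le u_0$, and the right-hand side is at most $\beta F(u,\Gamma\gamma/\gamma_0)$.
Since $F$ is non-increasing in the width, for all $u>u_0$ and $\Gamma'\le\Gamma\gamma/\gamma_0$ we have
\begin{equation}\label{eq:light}
 F(u,\Gamma')\ge\frac{1}{\pi\beta}\int_0^{u_0^2}\frac{dz}{u^2-z}\sqrt{\frac{u^2-u_0^2}{u_0^2-z}}\;\sqrt{\frac{z}{1+z}}\;F(\sqrt z,\Gamma)\,.
\end{equation}
The weight is positive, so $F$ on the right may be replaced by its lower bound $D\Nl/(\Lambda C_1)$.
This extends the integrand of Eq.~\eqref{eq:master} to arbitrarily light LLPs.
Eq.~\eqref{eq:light} is also sharp: the experiments~\eqref{eq:shell} with $h=0$ above $u_0^2$ approach equality.

To summarize, the results of this section rest on two conditions:
\begin{enumerate}
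 \item the LLPs of both models come directly from the same population of spin-0 mesons, and
 \item both are detected with the same geometric efficiency.
\end{enumerate}

\section{Experiments}\label{sec:experiments}

We now examine the second condition for the experiments considered in Ref.~\cite{Beltran}.

\subsection{Past experiments}\label{sec:past}

A real search places cuts on the decay products, which makes $\epsilon$ depend on the lab-frame rapidity $y$.
Eq.~\eqref{eq:series} remains exact as long as $\epsilon$ is the same function of the vertex and the four-velocity for all masses and both models.
Its derivation used nothing else about $\epsilon$.

The inequalities survive if this common function is non-decreasing in $y$, as it is for a lower cut on the boost.
Another example is the demand that both light daughters of a two-body decay, flying in straight lines, hit a flat convex tracker.
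If they do, the LLP line of flight hits it too, and a larger boost moves both impact points towards that of the LLP.

For such an efficiency, taken left-continuous in $y$, let $F_+$ be the contribution of the root $y_+$ to Eq.~\eqref{eq:twobranch}.
Since $\phi_\lambda$ and $\epsilon$ are non-decreasing, the other root contributes no more than this one, so
\begin{equation}
 F_+\le F\le2F_+\,.
\end{equation}
The product $\phi_\lambda(V_+)\,\epsilon(y_+)$ is non-decreasing in $u$, because $V_+$ and $y_+$ grow and $\lambda$ does not.
The steps from Eq.~\eqref{eq:layers} to Eq.~\eqref{eq:abel} thus apply to $F_+$, and
\begin{equation}\label{eq:factor2}
 \tfrac12\,c_-H\le H'\le2\,c_+H\,.
\end{equation}
Eq.~\eqref{eq:light} likewise acquires a factor $1/2$.
In Eq.~\eqref{eq:volterra} only the remainder needs this factor.
Its kernel is at most $(\Lambda-f)k_u$, so Eqs.~\eqref{eq:twosided} and~\eqref{eq:master} hold with $\Lambda$ replaced by $2\Lambda-f$.

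The two past searches used in Ref.~\cite{Beltran} need further care.
\begin{itemize}
 \item \textbf{CHARM}~\cite{CHARM} detects charged leptons from the LLP decay, with an efficiency that depends on the LLP mass and decay mode.
 If $\epsilon'\ge\kappa\,\epsilon$ at equal vertex and four-velocity, our lower bounds hold after multiplication by $\kappa$.
 Some input of this kind is unavoidable, since an energy cut could remove the target signal entirely.
 \item \textbf{Belle}~\cite{Belle} also requires the prompt lepton from the meson decay.
 Its efficiency is not a function of the LLP trajectory alone, so our results do not cover it.
\end{itemize}

\subsection{LHC far detectors}\label{sec:far}

The far-detector sensitivities of Refs.~\cite{deVries,BeltranMesons}, on which Ref.~\cite{Beltran} builds, follow from the probability of decay inside a fiducial volume.
This efficiency is geometric, so the second condition holds without modification.

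Two limiting cases, both for fast mesons and long lifetimes, help to see when the equal-mass rescaling works.
In the first, the detector covers the whole emission cone with uniform depth.
Then $h\propto1/(1+w)$ in Eq.~\eqref{eq:converse}.
In the second, a narrow detector sits on the axis of a collimated meson beam, and $h$ is concentrated at $w=0$.
Performing the integral gives
\begin{equation}\label{eq:limits}
 F_{\text{wide}}\propto\frac{\eta}{\sinh\eta}\,,\qquad F_{\text{narrow}}\propto\frac{\cosh\eta}{\sinh^2\eta}\,.
\end{equation}
The first form also describes a small detector facing mesons of fixed speed that are spread uniformly in direction, since only the distribution of $\theta$ matters.
It varies slowly with $\eta$, which is consistent with the good agreement with simulation reported in Ref.~\cite{Beltran}.
The second varies rapidly near a kinematic threshold.

\section{Example models}\label{sec:models}

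We first show the typical size of $\Lambda$.
Take a base consisting of one three-body decay with a constant matrix element and two massless companions, and let $u$ be its endpoint.
Then $G$ is constant and $k(w)=\sqrt{u^2-w}/Z$, where
\begin{equation}
 Z=\int_0^u\frac{\tilde u^2\,d\tilde u}{\sqrt{1+\tilde u^2}}=\frac{\gamma u-\eta}{2}\,.
\end{equation}
The supremum in Eq.~\eqref{eq:twosided} is reached as $w\to0$, and
\begin{equation}
 \Lambda=\frac{2u^3}{\gamma\,(\gamma u-\eta)}\,,\qquad 2\le\Lambda\le3\,.
\end{equation}
The lower bound follows from $\eta\ge\tanh\eta$ and the upper bound from $Z\ge u^3/(3\gamma)$.
A two-body decay at the endpoint thus has at least one third of the three-body acceptance, for every mass, lifetime and experiment.

For a semileptonic decay $P\to P'eN$ with $m_N\to0$ and a constant form factor, the spectrum in $\xi=2E/M$ has the familiar form
\begin{equation}
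 n(\xi)=\frac{12\,\xi^2(1-\hat r-\xi)^2}{g(\hat r)\,(1-\xi)}\,,\qquad
 g(\hat r)=1-8\hat r+8\hat r^3-\hat r^4-12\hat r^2\ln\hat r\,,
\end{equation}
with $\hat r=m_{P'}^2/M^2$ and $0<\xi<1-\hat r$.
If this channel dominates, Eq.~\eqref{eq:Lambda} becomes $\Lambda\le(1-\hat r)\max[n(\xi)/\xi]$.
Using $(1-\hat r-\xi)/(1-\xi)\le1-\hat r$ and $\xi(1-\hat r-\xi)\le(1-\hat r)^2/4$, we get
\begin{equation}
 \Lambda\le\frac{3(1-\hat r)^4}{g(\hat r)}\,.
\end{equation}
This is below 3.8 for $D\to K$ and below 4.4 for $B\to D$.
If the squared form factor varies by a factor $K$ over phase space, the bound grows by at most $K$.
A limit on a decay coupling scales as $\Lambda^{1/2}$, so the guarantee costs about a factor of two in these examples.
At masses where only $P\to eN$ is open, $f=\Lambda=1$ and Eq.~\eqref{eq:twosided} is an equality.

\subsection{Effective field theory with HNLs}

Operators with two right-handed neutrinos~\cite{BeltranMesons} induce $P\to NN$, for which $\cosh\eta=M/(2m)$.
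By Eq.~\eqref{eq:match}, the base limit must be read at
\begin{equation}
 m_N=\frac{2m}{1+\sqrt{1-4m^2/M^2}}\,.
\end{equation}
As $m$ runs up to $M/2$, this runs up to $M$.
The correct reinterpretation therefore uses the entire minimal contour, whereas the equal-mass rescaling uses only its lower half.
Table~\ref{tab:match} shows the effect.
For $D\to NN$ at $m=0.9$~GeV, the acceptance exceeds that of $D\to eN$ at the same mass by 8\% in the wide case and by a factor of 6.5 in the narrow case.
Three-body modes such as $D\to\pi NN$ enter through the integral over $\nu'$ in Eq.~\eqref{eq:series} or~\eqref{eq:master}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}
\hline
Target channel & $m$ [GeV] & Matched $m_N$ [GeV] & Ratio, wide & Ratio, narrow\\
\hline\hline
$D\to NN$ & 0.3 & 0.308 & 1.01 & 1.03\\
$D\to NN$ & 0.6 & 0.679 & 1.04 & 1.24\\
$D\to NN$ & 0.9 & 1.416 & 1.08 & 6.5\\
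\hline
$D\to\pi a$ & 1.0 & 1.008 & 1.00 & 1.02\\
$D\to\rho a$ & 1.0 & 1.402 & 1.05 & 4.5\\
$B\to Ka$ & 1.0 & 1.009 & 1.00 & 1.01\\
$B\to Ka$ & 4.5 & 4.665 & 1.00 & 1.67\\
\hline
\end{tabular}
\caption{The matched mass of Eq.~\eqref{eq:match}, and the response of the target channel divided by that of $P\to eN$ at the \emph{same} mass $m$, for the two cases of Eq.~\eqref{eq:limits}.
The equal-mass rescaling treats these ratios as 1.
We use 1.87, 5.28, 0.140, 0.775 and 0.494~GeV for the $D$, $B$, $\pi$, $\rho$ and $K$ masses.}
\label{tab:match}
\end{table}

Operators with a single right-handed neutrino~\cite{deVries} that induce $P\to eN$ share this channel with the base, so no mass shift is needed.
The two-body weight and the continuum still differ.
Applying Eq.~\eqref{eq:twosided} to each model, with its own $f$ and $\Lambda$, gives at equal mass and width
\begin{equation}
 \frac{f'}{\Lambda}\le\frac{H'}{H_N}\le\frac{\Lambda'}{f}\,.
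\end{equation}
This is a rigorous error bar for the rescaling, and Eq.~\eqref{eq:ratio} gives its optimal form.

\subsection{Axion-like particles}

Let an ALP be produced in $P\to P'a$ with branching ratio $\Br'$, and let it decay through its electron coupling $c_{ee}$, with~\cite{Bauer}
\begin{equation}
 \Gamma_a=\Gv'=\frac{c_{ee}^2}{8\pi}\,m_am_e^2\sqrt{1-\frac{4m_e^2}{m_a^2}}\,.
\end{equation}
The base contour is read at $m_N=Mm_a/(E_a+p_a)$, where $E_a$ and $p_a$ are the rest-frame energy and momentum.
Examples are given in Table~\ref{tab:match}.
With $\Gamma_*=\Lambda C_1/\Br'$, Eq.~\eqref{eq:master} excludes all widths for which $\Gamma_aD(\Gamma_a)\ge\Gamma_*$.

For $\Gamma_1^2/\Gamma_2\le\Gamma_*\le\Gamma_1$, this is the band
\begin{equation}\label{eq:band}
 \Gamma_*\le\Gamma_a\le\frac{\Gamma_1^2}{\Gamma_*}\,.
\end{equation}
For $\Gamma_*<\Gamma_1^2/\Gamma_2$, the band starts at $\Gamma_*$ and ends at the unique root above $\Gamma_2$ of
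\begin{equation}
 \ln\frac{\Gamma_a}{\Gamma_*}=2\,\frac{\Gamma_a-\Gamma_1}{\Gamma_2-\Gamma_1}\,\ln\frac{\Gamma_2}{\Gamma_1}\,.
\end{equation}
In both cases we obtain a guaranteed exclusion with an upper end, which the method of Ref.~\cite{Beltran} does not supply.
The true excluded band can only be wider.
For $\Gamma_*>\Gamma_1$, Eq.~\eqref{eq:D} certifies nothing, and one needs either $t_{\max}$ or the base signal at larger widths.

Finally, consider ALPs much lighter than the lightest HNL on the contour.
Setting $\Gamma_a=\Gamma\gamma/\gamma_0$ in Eq.~\eqref{eq:light} and letting $u\to\infty$ at fixed $\Gamma$ gives
\begin{equation}
 \liminf_{u\to\infty}\ \Gamma_aF(u,\Gamma_a)\ge\frac{\Gamma}{\pi\gamma_0}\int_0^{u_0^2}\frac{dz}{\sqrt{u_0^2-z}}\sqrt{\frac{z}{1+z}}\;F(\sqrt z,\Gamma)\,.
\end{equation}
The right-hand side does not depend on $m_a$.
At fixed $\Br'$, a band certified by this bound therefore continues to small masses along lines $\Gamma_a\propto1/m_a$.
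For $m_a\gg m_e$, these are the lines $c_{ee}\propto1/m_a$.

\section{Discussion and summary}\label{sec:summary}

We have determined what one model implies for another, at a given lifetime, in a search for LLPs from spin-0 mesons with a geometric efficiency.
The response of every such experiment has the form~\eqref{eq:abel}, and the only universal relations between signals are those obeyed pointwise by the kernels~\eqref{eq:kernel}.
The two conditions of Ref.~\cite{Beltran} are thereby replaced by computable factors.
In practice, the base limit should be read at the same rest-frame boost, which in general means a different mass.
A mass scan of the minimal scenario then gives the target signal exactly, and a published contour gives an exclusion that cannot overshoot.

The method has limitations.
The optimal constants describe the worst case over all experiments, and a detector in a broad meson flux may do better.
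The exact sum can be ill-conditioned for light HNLs, where the two-body fraction is small.
We do not claim that the lifetime factor~\eqref{eq:D}, or its combination with $\Lambda$ in Eq.~\eqref{eq:master}, is optimal.
Efficiencies that depend on the LLP mass, polarization or decay mode require the additional input $\kappa$ of Sec.~\ref{sec:past}, and searches that tag other particles in the event are not covered.
We have also not digitized any contour, so we present formulas rather than new exclusion plots.

The derivation allows arbitrary meson decay points.
It therefore applies to pions and kaons decaying in flight, one species at a time.
It applies equally to LLPs from Higgs decays and from any other parent that decays isotropically.
For polarized parents, such as $\tau$ leptons and $W$ bosons, the response depends on the emission angle as well, and the corresponding bounds remain to be found.

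\end{document}
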